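# State Amplification and Masking with Causal State Knowledge at the Encoder Are Jointly Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder that learns the state of a memoryless channel causally can help the decoder estimate the state, or hinder it. Each problem has a single-letter solution. We prove that their combination has none. Given a finite channel and two distortion functions of the state, no algorithm can approximate the best trade-off between making the decoder's optimal distortion small for the first function and large for the second. This holds for strictly causal, causal and non-causal encoders. Consequently, the value of Bayesian persuasion over a state-dependent channel is uncomputable. We also prove that the amplification-leakage region with two receivers cannot be approximated to within any constant number of bits. The proofs are reductions from the subgroup tests that were used to refute the Aldous–Lyons conjecture.

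## I. Introduction

Shannon [1] and Gel'fand and Pinsker [2] studied state knowledge at the encoder as a resource for sending messages. The same knowledge gives the encoder some control over what the decoder learns about the state. Merhav and Shamai [3] determined how little can be leaked, and Kim, Sutivong and Cover [4] how much can be conveyed. Choudhuri, Kim and Mitra [5] found the least distortion with which the state can be estimated when the encoder is causal or strictly causal.

Le Treust and Bloch [6] unified these results through empirical coordination. Their causal scheme steers the decoder's posterior belief towards a single-letter law $\mathcal Q_{S|W_1W_2Y}$, and they call $(W_1,W_2,Y)$ the *core of the receiver's knowledge*. They use this control of beliefs to find the value of the zero-sum game in which the encoder maximizes the decoder's distortion.

Two questions remain. The first is which beliefs a causal encoder can induce in general. The aligned objectives of [5] and the opposed objectives of [6] are the two extreme cases of Bayesian persuasion [7]. Le Treust and Tomala [8] solved the general case for channels that do not depend on the state. The second question, posed by Koyluoglu, Soundararajan and Vishwanath [9], is how much of the state can be conveyed to one receiver while it is masked from another. Their inner and outer bounds meet only in special cases.

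We show that neither question has a computable answer.

- With one receiver, the trade-off between amplifying and masking the state under two distortion functions is uncomputable (Theorem II.2). No formula with auxiliary variables of computably bounded cardinality describes it (Corollary II.3).
- The value of the channel state estimation game with general objectives is uncomputable, under every tie-breaking rule (Corollary III.1).
- The differential amplification capacity of [9] cannot be approximated to within any additive constant (Theorem IV.2).

Uncomputability was known for channels with memory [10]. For memoryless models it has recently been proved for the quantum capacity [11] and for some classical networks; see [12] and the references there. The closest work is that of Xiao [11]. Like that paper, we start from the subgroup tests of Bowen, Chapman, Lubotzky and Vidick [13], [14]. We also follow it in letting channel uses serve as the points of a permutation action, with each input letter listing the labels found at the ends of short paths. The argument of [11] needs two quantum outputs, whereas Theorem II.2 has one classical output and a causal encoder. Our main new step, Lemma 2, shows that the ignorance of a single decoder can force uncoded transmission.

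Section II gives the model and the main result. Section III treats strategic decoders, and Section IV treats two receivers. The proofs are in Appendices A–D.

## II. Problem formulation and main result

### A. Notation

All alphabets are finite and logarithms are in base 2. We write $\Delta(\mathcal S)$ for the distributions on $\mathcal S$ and $h_b$ for the binary entropy. Permutations act on the right. For permutations $\beta_a$ and a word $w=a_1\cdots a_r$, we put $\beta_w=\beta_{a_1}\cdots\beta_{a_r}$. The empty word is $\varnothing$.

### B. System model

The state $S^n$ is i.i.d. with law $\mathcal P_S$, and the channel $\mathcal T_{Y|XS}$ is memoryless. The encoder has private randomness. It is *strictly causal* (sc), *causal* (c) or *non-causal* (nc) according as $X_i$ may depend on $S^{i-1}$, on $S^i$ or on $S^n$. The decoder knows the encoding strategy and observes $Y^n$.

**Definition II.1.** Let $d_1:\mathcal S\times\mathcal V_1\to[0,1]$ and $d_2:\mathcal S\times\mathcal V_2\to[0,1]$ be distortion functions. For an encoder of length $n$, let

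$$D_l=\min_{h:\mathcal Y^n\to\mathcal V_l^n}\frac1n\sum_{i=1}^n\mathbb E\big[d_l(S_i,h_i(Y^n))\big],\qquad l=1,2.$$

For $\mathsf x\in\{\mathsf{sc},\mathsf c,\mathsf{nc}\}$, let $\Gamma_{\mathsf x}$ be the supremum of $D_2-D_1$ over all $n$ and all encoders of kind $\mathsf x$.

Repeating an encoder on independent blocks leaves $D_1$ and $D_2$ unchanged, so the supremum is also the limit of the optimal values as $n\to\infty$. Clearly $\Gamma_{\mathsf{sc}}\le\Gamma_{\mathsf c}\le\Gamma_{\mathsf{nc}}$. An *instance* is a tuple $(\mathcal P_S,\mathcal T,d_1,d_2)$ with rational entries. Without $d_2$, the causal problem is that of [5]. Without $d_1$, it is the zero-sum game of [6] at rate zero.

### C. Main result

**Theorem II.2.** *From a Turing machine one can compute an instance and a rational $\varepsilon\in(0,1/16]$ such that*

$$\Gamma_{\mathsf{sc}}\ge1-\varepsilon^2\ \text{ if the machine halts},\qquad \Gamma_{\mathsf{nc}}\le1-\varepsilon/2\ \text{ if it does not.}$$

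The instance is constructed in Appendix A. The two bounds are proved in Appendices B and C.

The idea is as follows. The channel reveals a random half of each of many input pairs. The decoder must learn one half of each state pair, and must be unable to guess the hidden input halves. A channel code would expose the hidden halves, so the encoder has to forward state symbols uncoded. This defines permutations of the channel uses. Further parts of the input are forced to travel along these permutations, and constraints on the input alphabet then test relations among them.

**Corollary II.3.** *For each kind of encoder, no algorithm approximates $\Gamma$ to a prescribed precision, and none lists upper bounds converging to $\Gamma$. In particular, $\Gamma$ is not given by maximizing a computable continuous function over distributions on alphabets of computable size, subject to finitely many non-strict inequalities between such functions.*

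*Proof.* Either algorithm would certify $\Gamma<1-\varepsilon^2$ exactly when the machine does not halt, which is impossible. A maximum of the stated form can be approached from above by searching finer and finer grids with relaxed constraints. ∎

This excludes the usual single-letter formulas and their extensions to any computable number of letters.

**Remark II.4.** The alphabets in Theorem II.2 grow with the machine, and we make no claim about channels of a fixed size. The optimal values at finite lengths are computable and their supremum is $\Gamma$. Approximating $\Gamma$ is therefore exactly as hard as the halting problem.

### D. Special case of an erasure channel

A small example shows why the core of the receiver's knowledge is insufficient. Let $S=(U,P)$ be two independent fair bits. The input $X$ is a bit. The output consists of $X\oplus P$ and of a copy of $X$ that is erased with probability $1/2$. Let $d_1$ and $d_2$ be the Hamming distortions for $U$ and for $P$. The strictly causal encoder $X_i=U_{i-1}$ achieves $(D_1,D_2)=(1/4,1/4)$ in the limit.

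Now take a distribution $\mathcal P_S\mathcal Q_{W_1}\mathcal Q_{W_2|SW_1}\mathcal Q_{X|W_1}\mathcal T$ as in [6], with belief $\mathcal Q_{S|W_1W_2Y}$. At rate zero, the information constraint of [6] is equivalent to

$$I(W_2;S|W_1,Y)\le I(W_1;Y).$$

To have $D_2=1/4$, the bit $X$ must be uniform given $W_1$. Both sides of the constraint then vanish, so the belief about $U$ is uniform and $D_1=1/2$.

## III. Channel state estimation with a strategic decoder

Let the encoder and the decoder have distortion functions $d_{\mathsf e}(s,v)$ and $d_{\mathsf d}(s,v)$. The encoder commits to a strategy, and the decoder chooses actions that minimize its own expected distortion. The *persuasion value* is the infimum of the encoder's expected average distortion over all lengths and strategies.

**Corollary III.1.** *For each kind of encoder and every rule for choosing among the decoder's best replies, no algorithm approximates the persuasion value to a prescribed precision.*

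*Proof.* Take $\mathcal V=\mathcal V_1\times\mathcal V_2$, $d_{\mathsf d}=d_1+d_2$ and $d_{\mathsf e}=d_1-d_2$. A best reply is optimal in each component separately. The encoder's distortion is therefore $D_1-D_2$, and the persuasion value is $-\Gamma$. ∎

**Remark III.2.** For a belief $\mu\in\Delta(\mathcal S)$, put $\delta_l(\mu)=\min_v\mathbb E_\mu[d_l(S,v)]$. Then $D_l$ is the mean of $\delta_l$ over the decoder's posterior beliefs about $S_i$, with $i$ uniform. Hence the set of distributions of beliefs that a causal encoder can induce has an uncomputable support function.

## IV. Extension to two receivers

**Definition IV.1** ([9]). For a channel $\mathcal T_{YZ|XS}$, a pair $(R_a,R_l)$ is achievable if, for every $\eta>0$ and all large $n$, some encoder satisfies $\frac1nI(S^n;Y^n)\ge R_a-\eta$ and $\frac1nI(S^n;Z^n)\le R_l+\eta$. The *differential amplification capacity* $C_{\mathsf x}$ is the supremum of $R_a-R_l$ over the pairs achievable with encoders of kind $\mathsf x$.

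The model of [9] is the non-causal one. By repetition, $C_{\mathsf x}$ is the supremum of $\frac1n[I(S^n;Y^n)-I(S^n;Z^n)]$ over all lengths and encoders of kind $\mathsf x$.

**Theorem IV.2.** *From a Turing machine and a positive integer $G$, one can compute a rational state law, a rational channel and a rational number $C_0$ such that*

$$C_{\mathsf{sc}}\ge C_0+G\ \text{ if the machine halts},\qquad C_{\mathsf{nc}}\le C_0\ \text{ if it does not.}$$

The proof is in Appendix D. It follows that no computable inner and outer bounds on the amplification-leakage region are within a constant gap of each other for all channels.

## Appendix A. Construction of the instance

### A. Subgroup tests

We use two external theorems. The first is the following, and the second is stated in Appendix C.

**Theorem A.1** ([13, Theorems 7.3 and 7.4], [14, Theorem 2.31]). *From a Turing machine one can compute a finite set $\Sigma_0$, a finite subset $\mathcal K$ of the free group on $\Sigma_0$, a family $\mathcal D$ of subsets of $\mathcal K$, and a rational $\lambda_0>0$, with the following property. In an action of the free group on a finite nonempty set, call a point $x$ good if $\{w\in\mathcal K:xw=x\}\in\mathcal D$. If the machine halts, some action has only good points. Otherwise, in every action at least a fraction $\lambda_0$ of the points are not good.*

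In the language of [13], a point is good if its stabilizer passes every challenge of positive weight.

A causal encoder can copy only from the past, so we need a version without inverses in which compared words have equal length. A *clause* is a set of pairs of words of a common length $d$. Given permutations $\beta_a$, a point $x$ *satisfies* the clause if $x\beta_w=x\beta_{w'}$ for all its pairs $(w,w')$.

**Lemma 1.** *From a Turing machine one can compute an alphabet $\Sigma$ containing two letters $e$ and $j$, a length $d$, a nonempty finite family of clauses and a rational $\lambda>0$, such that the following hold.*

1. *If the machine halts, there are a finite set $\Omega$ and permutations $\sigma_a$ of $\Omega\times\{0,1\}$ for which every point satisfies some clause. Moreover, $\sigma_e$ is the identity and $\sigma_j$ flips the second coordinate.*
2. *Otherwise, for all permutations $\beta_a$ of a finite set with $x\beta_e\ne x\beta_j$ for every $x$, at least a fraction $\lambda$ of the points satisfy no clause.*

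*Proof.* The letters are $e$, $j$, the elements $s\in\Sigma_0$, formal inverses $\bar s$, and letters $\rho_{w,1},\rho_{w,2},\rho_{w,3}$ for each $w\in\mathcal K$. Write the elements of $\mathcal K$ as words in the $s$ and $\bar s$, and let $d\ge2$ exceed their lengths. Let $w\sim w'$ denote the pair obtained by padding both words on the right with $e$ to length $d$. For each $D\in\mathcal D$ and each map $\chi:\mathcal K\setminus D\to\{1,2,3\}$, form the clause consisting of

- $ae\sim ea$ for all $a\in\Sigma$, and $s\bar s\sim ee$ for all $s\in\Sigma_0$;
- $w\sim\varnothing$ for $w\in D$;
- $\rho_{w,\chi(w)}\sim j$ and $w\rho_{w,\chi(w)}\sim w$ for $w\in\mathcal K\setminus D$.

Add the clause $\{e\sim j\}$, which makes the family nonempty and is never satisfied in case 2.

For case 1, take an action on $\Omega$ with only good points, and let $s$ and $\bar s$ act on the first coordinate. For each $w\in\mathcal K$, properly 3-color the graph with edges $\{x,xw\}$, $xw\ne x$. Let $\rho_{w,i}$ flip the second coordinate exactly above the points of color $i$. A point above $x$ satisfies the clause in which $D$ is the set of words fixing $x$ and $\chi(w)$ is the color of $x$.

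For case 2, suppose that a fraction $\alpha$ of the points satisfy no clause. Put $\sigma_a=\beta_a\beta_e^{-1}$. Then $\sigma_e$ is the identity and $\sigma_j$ has no fixed point. The fraction of points at which two permutations differ is a bi-invariant metric. In this metric, the first group of pairs shows that $\beta_e$ commutes with each $\sigma_a$ up to $\alpha$. Hence $\beta_w$ is within $d^2\alpha$ of $\sigma_w\beta_e^{|w|}$ for $|w|\le d$, and $\sigma_{\bar s}$ is within $(d^2+1)\alpha$ of $\sigma_s^{-1}$.

Replace $\sigma_{\bar s}$ by $\sigma_s^{-1}$. For a computable constant $c_0$, all but a fraction $c_0\alpha$ of the points now satisfy some clause $(D,\chi)$ for the $\sigma_a$. Such a point $x$ is fixed by every $w\in D$. If it were fixed by some $w\in\mathcal K\setminus D$, then with $\rho=\rho_{w,\chi(w)}$ we would have
$$x\sigma_j=x\sigma_\rho=x\sigma_w\sigma_\rho=x\sigma_w=x,$$
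a contradiction. So $x$ is good, and $\alpha\ge\lambda_0/c_0$. ∎

### B. The inner channel

Let $k$ be a large multiple of 10, and put
$$\varepsilon=2^{-4k},\qquad m=2^{1.3k}.$$
Constants in $O(\cdot)$ are computable from the data of Lemma 1. Terms $o(\cdot)$ refer to $k\to\infty$ and vanish at a computable rate. Both are uniform in the blocklength and the encoder.

**Code.** Fix a map $c:\{0,1\}^{2k}\to\mathbb F_2^m$ such that

$$\text{the images of any }2^{1.4k}\text{ distinct indices span a subspace of codimension at most }2k.\tag{1}$$

With $t=2^{1.4k}$, a uniformly random map fails (1) with probability at most $2^{2kt}\,2^{m(2k+1)}\,2^{-(2k+1)t}$, by a union bound over index sets and subspaces of codimension $2k+1$. This is below 1 for large $k$, so exhaustive search finds $c$. The *code bits* of $R\in\mathbb F_2^m$ are the inner products $\langle c(\gamma),R\rangle$.

**Types and weights.** Let $\mathcal W$ be the set of words over $\Sigma$ of length between 1 and $d$. There is one *type* $[a]$ for each letter $a$, and one type for each word $aw\in\mathcal W$. The *letter* of the type $[a]$ or $aw$ is $a$.

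Let $K$ be the number of types plus 8. Choose distinct integers in $[K,2K)$: one *weight* for each type other than $[e]$ and $[j]$, and four further weights $\nu_{e,0},\nu_{e,1},\nu_{j,0},\nu_{j,1}$. A *pair* of weight $\nu$ consists of two *halves*, numbered 0 and 1, of $k\nu$ bits each. Every half thus has at least $8k$ bits, and any two halves together are longer than any single half.

**State and input.** Each channel use consists of two *units*, of colors 0 and 1.

- The state of a unit consists of $k$ *source pairs* of each type and a *register* $R^\varnothing\in\mathbb F_2^m$. All state bits are independent and uniform.
- The input of a unit consists of $k$ *input pairs* of each type and registers $R^w\in\mathbb F_2^m$ for $w\in\mathcal W$. The input alphabet contains only those tuples for which some clause has $R^w=R^{w'}$ for all its pairs $(w,w')$.

Pairs have the weight of their type. In a unit of color $x$, both kinds of pairs of type $[e]$ have weight $\nu_{e,x}$. Source pairs of type $[j]$ have weight $\nu_{j,x}$, and input pairs of type $[j]$ have weight $\nu_{j,1-x}$.

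**Output.** The channel draws an independent fair bit $g_p$ for each input pair $p$. It outputs $g_p$ and half $g_p$ of that pair. The other half is *hidden*. Write $g_{u,\theta}\in\{0,1\}^k$ for the bits of type $\theta$ in unit $u$. For each $aw\in\mathcal W$ the channel also outputs

$$\big\langle c(g_{u,[a]},g_{u,aw}),\,R_u^{aw}\big\rangle.$$

We denote this inner state and inner output by $S^\circ$ and $Y^\circ$.

**Reports.** A *report* for a unit $u$ contains a bit $f_b$ and a value for each source pair $b$ of $u$, and one further bit for each $aw\in\mathcal W$. It is *correct* if each value equals half $f_b$ of pair $b$, and the bit for $aw$ equals

$$\big\langle c(f_{u,[a]},f_{u,aw}),\,R_u^{w}\big\rangle.$$

Note that the output involves $R^{aw}$ while the report concerns $R^w$.

### C. The full channel and the distortions

Reports concern the input, whereas distortions may depend only on the state. We convert one into the other with pads.

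Let $A$ be the string consisting of all input pairs and all code bits of all registers in one channel use, and let $M$ be its length. Add to the state independent uniform *pads* $P^1,\dots,P^M$ of $M$ bits and *tags* $Q^1,\dots,Q^M$ of $q$ bits. Here $q=2(M+M^\circ+2)/\varepsilon$, and $M^\circ$ is the number of bits of $Y^\circ$. The channel draws $r$ uniformly from $\{1,\dots,M\}$ and outputs

$$Y=(Y^\circ,\ r,\ Q^r,\ A\oplus P^r).$$

An action $v_1$ contains an index $\hat r$, a tag, and data in the format of a report for each unit. We set $d_1=0$ if all of the following hold, and $d_1=1$ otherwise:

- the tag equals $Q^{\hat r}$;
- the reported source halves are right;
- the bit for each $aw$ equals the bit of $P^{\hat r}$ at the location, within $A$, of the code bit that the report concerns.

An action $v_2$ contains an index $\hat r$ and, for each input pair, a guess of the segment of $P^{\hat r}$ at the location of that pair. The distortion $d_2$ is the fraction of wrong guesses.

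## Appendix B. Achievability proof of Theorem II.2

Suppose that the machine halts, and take $\Omega$ and $\sigma_a$ from Lemma 1. Split time into blocks of $|\Omega|$ uses. Label the units of block $i$ by $(x,i)$, where $x\in\Omega\times\{0,1\}$ has the color as its second coordinate. Put
$$(x,i)\beta_a=(x\sigma_a,\,i-1).$$
For blocks $i\le0$, the encoder draws fictitious inner states with its private randomness.

**Encoding.** In unit $u$, the input pairs of a type with letter $a$ are the source pairs of that type in unit $u\beta_a$. The weights match because $\sigma_e$ preserves colors and $\sigma_j$ reverses them. The registers are $R_u^w=R^\varnothing_{u\beta_w}$. Every point satisfies a clause and compared words have equal length, so these inputs are allowed. The encoder is strictly causal.

**First distortion.** Let $u$ lie outside the last block. For each letter $a$, the unit $u'=u\beta_a^{-1}$ has $R^{aw}_{u'}=R^w_u$. Choosing $f_{u,\theta}=g_{u',\theta}$ for the types $\theta$ with letter $a$, the decoder reads a correct report from the output. With $\hat r=r$ and $A\oplus P^r$, it obtains an action with $d_1=0$. Hence $D_1\to0$ as the number of blocks grows.

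**Second distortion.** Each source pair is copied at most once, and the encoder ignores the pads. A hidden half is therefore uniform given $Y^n$, and so is the segment of $P^r$ that covers it. The other pads are independent of $Y^n$. Each guess succeeds with probability at most $2^{-8k}=\varepsilon^2$, so $D_2\ge1-\varepsilon^2$. Thus $\Gamma_{\mathsf{sc}}\ge1-\varepsilon^2$. ∎

## Appendix C. Converse proof of Theorem II.2

For use in Appendix D, we allow the decoder *one bit of side information per use*. This consists of indices $L^n$, independent of the states, inputs and channel noise, and of bits $B_i$ drawn from $(L_i,S_i)$ with fresh randomness.

**Proposition C.1.** *Suppose that the machine does not halt and that $k$ exceeds a computable threshold. Then every non-causal encoder has $D_1>\varepsilon/2$ or $D_2<1-\varepsilon$, even when the decoder has one bit of side information per use.*

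This gives $\Gamma_{\mathsf{nc}}\le1-\varepsilon/2$. For the proof, assume that $D_1\le\varepsilon/2$ and $D_2\ge1-\varepsilon$. Let $N=2n$ be the number of units. Variables without a time index now denote whole sequences.

### A. Reduction to the inner channel

Let $\Xi$ be everything the decoder sees apart from $Y^\circ$, and put $\omega=(S^\circ,X,\Xi)$. The *pattern* $g$ of all the bits $g_p$ is uniform and independent of $\omega$. We claim the following.

- **(H1)** $I(S^\circ;\Xi)\le N$.
- **(H2)** Some reports computed from $(Y^\circ,\Xi)$ are wrong with probability at most $\varepsilon$, on average over the units.
- **(H3)** Any guesses of the hidden halves from $(Y^\circ,\Xi)$ are right with probability at most $\varepsilon$, on average over the pairs.

For (H1), the $M$ cyclic shifts of the index sequence $r$ are identically distributed and together select all pads and tags. By subadditivity,

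$$H(Q^r,A\oplus P^r\mid S^\circ,r)\ \ge\ H(Q^r,P^r\mid S^\circ,A,r)\ \ge\ \tfrac1M H(Q,P\mid S^\circ,A)\ \ge\ n(q+M)-n.$$

These outputs thus carry at most $n$ bits about $S^\circ$. The side information adds at most $n$ more.

For (H2), let $\alpha$ be the average probability that the optimal action $v_1$ has $\hat r\ne r$ and a correct tag. Given $r$, the unselected tags are independent of the selected tags and of $L$. The decoder therefore has at most $n(M^\circ+M+1)$ bits of information about them. Flagging the uses at which it succeeds shows that it has at least $\alpha qn-n$ bits. Hence $\alpha\le\varepsilon/2$. When $d_1=0$ and $\hat r=r$, adding $A\oplus P^r$ turns the action into correct reports.

For (H3), a guess of a hidden half, together with the visible half and $A\oplus P^r$, gives an equally good guess for $d_2$.

Let $U$ and $F$ collect all source pairs and all input pairs. Let $\ell_b$ and $\ell_p$ be the lengths of their halves, and put $\Lambda=\sum_b\ell_b=\sum_p\ell_p=O(k^2N)$. Write $Y^\circ(g)$, $F[g]$ and $f(g)$ for the inner output, the visible halves and the reported bits $f_b$ under pattern $g$.

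By (H1), $H(U|\Xi)\ge2\Lambda-N$. Apart from $g$, the inner output has $\Lambda+O(N)$ bits. By (H2), the reports specify $\Lambda$ bits of $U$, and flagging and correcting the wrong ones costs $O(N)$ bits in expectation. Hence

$$H(U|Y^\circ,\Xi)=\Lambda\pm O(N),\qquad I(U;Y^\circ|\Xi)=\Lambda\pm O(N).\tag{2}$$

### B. The reported indices are unbiased

For fixed $\omega$, let $\phi_t(b)$ be the Fourier weight at level $t$ of the Boolean function $g\mapsto(-1)^{f_b(g)}$.

**Lemma 2.** $\sum_b\mathbb E\,\phi_0(b)=O(N)$.

*Proof.* By (2), $I(U;F[g]\mid\Xi,g)\ge\Lambda-O(N)$, so $H(F[g]\mid U,\Xi,g)=O(N)$. The complementary pattern has the same law as $g$. Therefore

$$H(F|U,\Xi)=O(N).\tag{3}$$

Draw a replica $(U',F')$ from the conditional law of $(U,F)$ given $(Y^\circ,\Xi)$, with fresh randomness. Then $F'$ and $F$ agree on every visible half. By (H3), they agree on a hidden half with average probability at most $\varepsilon$. So comparing $F$ with $F'$ nearly reveals $g$. If $N_0=O(kN)$ is the number of input pairs, Fano's inequality gives $H(g|F,F')\le N_0h_b(\varepsilon)=O(N)$. Consequently

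$$\begin{aligned}N_0-O(N)&\le I(g;F'|\omega)\\&\le I(g;U'|\omega)+H(F'|U',\Xi)\\&\le H(f|\omega)+H(U'|\omega,f)-H(U'|\omega,g)+O(N),\end{aligned}$$

where the last line uses (3) and the fact that $f$ is a function of $(\omega,g)$.

By construction and (2), $H(U'|\omega,g)=H(U|Y^\circ,\Xi)\ge\Lambda-O(N)$. In each unit, both $U$ and $U'$ agree with the reported values except with average probability $2\varepsilon$. Hence $H(U'|\omega,f)\le\Lambda+O(N)$. It follows that

$$\sum_bH(f_b|\omega)\ge H(f|\omega)\ge N_0-O(N).$$

There are $N_0$ source pairs, and $1-h_b(x)\ge(1-2x)^2/(2\ln2)$. This proves the lemma. ∎

### C. Source pairs are matched with input pairs

We use the theorem of Friedgut, Kalai and Naor [15], in the form given in [16, Section 2.5]: *a $\pm1$-valued function on the uniform cube with level-one Fourier weight at least $1-\eta$ differs from some coordinate, or its negation, with probability at most $c_1\eta$, where $c_1$ is an absolute constant.*

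**Lemma 3.** *There are a length-preserving bijection $\pi$ from source pairs to input pairs and bits $s_b$, all functions of $\omega$, such that*

$$\sum_b\mathbb P\big(f_b(g)\ne g_{\pi(b)}\oplus s_b\big)=O(N).$$

*Proof.* Let $z$ be a random pattern such that $g$ is independent of $(\omega,z)$, and put $g'=g\oplus z$. Write $\|\cdot\|$ for the Hamming weight with the lengths $\ell$ as weights. Apart from the patterns, the two outputs $Y^\circ(g)$ and $Y^\circ(g')$ contain $\Lambda+\|z\|+O(N)$ distinct bits. The two sets of reports specify $\Lambda+\|f(g)\oplus f(g')\|$ bits of $U$, and (H2) applies to each set. Since $H(z)=O(kN)$ and $H(U|\Xi)\ge2\Lambda-N$,

$$\mathbb E\|f(g)\oplus f(g')\|\le\mathbb E\|z\|+O(kN).\tag{4}$$

First let $z$ have independent Bernoulli$(1/4)$ coordinates, so that $\mathbb E\|z\|=\Lambda/4$. For fixed $\omega$,

$$\mathbb P\big(f_b(g)\ne f_b(g')\big)=\frac12-\frac12\sum_t2^{-t}\phi_t(b)\ \ge\ \frac14+\frac{1-\phi_1(b)}8-\frac{\phi_0(b)}2.$$

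All lengths are of order $k$, so (4) and Lemma 2 give $\sum_b\mathbb E[1-\phi_1(b)]=O(N)$. The Friedgut–Kalai–Naor theorem now provides input pairs $p(b)$ and bits $s_b$, depending on $\omega$, with

$$\sum_b\mathbb P\big(f_b\ne g_{p(b)}\oplus s_b\big)=O(N).\tag{5}$$

Let the *load* of $p$ be $\sum_{b:\,p(b)=p}\ell_b$. Apply (4) with $z$ the indicator of the pairs whose load exceeds $\ell_p$. By (5), the expected total excess is $O(kN)$. The loads sum to $\Lambda$, so the total deficit equals the total excess. Loads and lengths are multiples of $k$, so in expectation only $O(N)$ pairs have load different from $\ell_p$.

A pair with load $\ell_p$ has exactly one preimage, of the same length, because two halves are longer than one. The source pairs and input pairs have the same multiset of lengths. We can therefore turn $p(\cdot)$ into a length-preserving bijection by changing $O(N)$ values in expectation. ∎

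By the choice of weights, $\pi$ preserves types. It preserves the color of the unit on type $[e]$ and reverses it on type $[j]$.

For a letter $a$, put $u'\beta_a=u$ whenever $\pi$ sends more than half of the source pairs of type $[a]$ in unit $u$ to unit $u'$. This is a partial injection. Extend it to a permutation $\beta_a$ of the units, with $\beta_e$ preserving colors and $\beta_j$ reversing them. These permutations are functions of $\omega$, and

$$u\beta_e\ne u\beta_j\quad\text{for every }u.\tag{6}$$

### D. Registers follow the permutations

For a random set $J$ of units, let $R^w_J$ denote $J$ together with the registers $R^w_u$, $u\in J$. Such sets may be correlated with $\omega$. Put $\operatorname{def}(w)=mN-H(R^w|\Xi)$. Describing the registers outside $J$ directly shows that

$$H(R_J^w|\Xi)\ge m\,\mathbb E|J|-\operatorname{def}(w).\tag{7}$$

Fix $aw\in\mathcal W$. Let $\gamma_u(g)=(f_{u,[a]},f_{u,aw})$ be the index reported at $u$. Let $\gamma^*_u(g)$ be the index obtained by replacing each $f_b$ with $g_{\pi(b)}\oplus s_b$.

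A *test set* is a random set $\mathcal G$ of patterns of the following product form. In each unit $u$, the $2k$ coordinates of types $[a]$ and $aw$ range over an affine subspace $T_u$. All other coordinates are fixed. We require that $H(\mathcal G)=O(k^2N)$, and that a uniform point of $\mathcal G$ be uniform on the whole cube given $\omega$.

Let $C_{\mathcal G}$ collect the bits $\langle c(\gamma),R_u^{aw}\rangle$ for all $u$ and all $\gamma\in T_u$. Call $u$ *covered* if the affine function $\gamma^*_u$ takes at least $2^{1.5k}$ values on $\mathcal G$.

**Lemma 4.** *For every random set $J$ of covered units, $H(R^w_J\mid\mathcal G,C_{\mathcal G},\Xi)=o(mN)$.*

*Proof.* Give an observer, in addition, all of $F$ and those code bits of the registers other than $R^{aw}$ that can be output when $g\in\mathcal G$. There are at most $2^k$ such bits per register, so this costs $O(2^kN)=o(mN)$ bits. The observer can now compute the reports for every $g\in\mathcal G$.

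For fixed $(\omega,\mathcal G)$, let $g$ be uniform on $\mathcal G$. Call $u$ *reliable* if its report is wrong with probability at most $2^{-3k}$, and $\gamma_u$ is within Hamming distance $\sqrt k$ of $\gamma_u^*$ with probability at least $1/2$. By (H2), Lemma 3 and Markov's inequality, the expected number of unreliable units is $o(N)$.

The observer lists all $x\in\mathbb F_2^m$ for which the reported bit for $aw$ differs from $\langle c(\gamma_u),x\rangle$ with probability at most $2^{-3k}$. If $u$ is reliable, the list contains $R_u^w$. Let $\mathcal H$ be the set of indices that $\gamma_u$ takes with probability greater than $2^{1-3k}$. Any two members of the list have the same code bits on $\mathcal H$.

Suppose that $u$ is reliable and covered. We have $\mathbb P(\gamma_u\notin\mathcal H)\le2^{1-k}$, so $\gamma_u^*$ lies within distance $\sqrt k$ of $\mathcal H$ with probability at least $1/4$. Each value of $\gamma^*_u$ has probability at most $2^{-1.5k}$, and a ball of radius $\sqrt k$ has $2^{o(k)}$ points. Hence $|\mathcal H|\ge2^{1.4k}$ for large $k$. By (1), the list has at most $2^{2k}$ members.

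Thus $R_J^w$ is described by $2N$ flag bits, $2k$ bits for each reliable unit, and $m$ bits for each unreliable unit. ∎

**Lemma 5.** *If $\operatorname{def}(w)=o(mN)$, then for every random set $I$ of units,*

$$H\big(R^w_{I\beta_a}\mid R^{aw}_I,\Xi\big)=o(mN).$$

*Proof.* Each of the $2k$ coordinates of $\gamma_u^*$ is supplied, through $\pi$, by some unit. Call $u$ *coherent* if one unit supplies more than $1.6k$ of them. That unit supplies more than half of the coordinates of type $[a]$, so it is $u\beta_a^{-1}$.

We first show that few units are incoherent. Let the $T_u$ be the images of independent uniformly random affine maps from $\mathbb F_2^{1.2k}$, and fix the other coordinates uniformly at random. For an incoherent unit, we can select at least $1.5k$ coordinates of $\gamma^*_u$ with at most $1.1k$ from each supplier. Each supplier's subspace projects onto all of its selected coordinates, except with probability $2^{-0.1k}$. So an incoherent unit is covered with probability $1-o(1)$.

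Let $J$ be the set of covered incoherent units. Here $C_{\mathcal G}$ has at most $2^{1.2k}N$ bits, so Lemma 4 gives $H(R^w_J|\Xi)=o(mN)$. By (7), $\mathbb E|J|=o(N)$. The expected number of incoherent units is therefore $o(N)$.

Now take $T_u=\{0,1\}^{2k}$ for $u\in I$, and let all remaining coordinates be fixed uniformly at random. Every coherent unit in $I\beta_a$ is covered. Given $R^{aw}_I$, the pair $(\mathcal G,C_{\mathcal G})$ has entropy $O(k^2N)$. Apply Lemma 4 to the coherent units of $I\beta_a$, and describe the incoherent ones directly. ∎

### E. Conclusion

By (H1), $\operatorname{def}(\varnothing)\le N$. Taking $I$ to be the set of all units in Lemma 5 gives $\operatorname{def}(aw)\le\operatorname{def}(w)+o(mN)$. By induction, Lemma 5 applies to every word of $\mathcal W$. The chain rule then gives, for every $w\in\mathcal W$ and every random set $I$,

$$H\big(R^\varnothing_{I\beta_w}\mid R^w_I,\Xi\big)=o(mN).\tag{8}$$

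Fix a pair $(w,w')$ from a clause, and let $E=\{u:R^w_u=R_u^{w'}\}$. Let $I$ contain each element of $E$ independently with probability $1/2$. Then $R_I^w=R_I^{w'}$, and this variable has entropy at most $N+m\,\mathbb E|I|$. By (7) and (8),

$$\mathbb E\,|I\beta_w\cup I\beta_{w'}|\le\mathbb E|I|+o(N).$$

Since $|I\beta_w|=|I|$, it follows that $\mathbb E\,|I\beta_{w'}\setminus I\beta_w|=o(N)$.

Suppose that $u\in E$ and $u\beta_w\ne u\beta_{w'}$. Then $u'=u\beta_{w'}\beta_w^{-1}$ differs from $u$. With probability at least $1/4$ we have $u\in I$ and $u'\notin I$, in which case $u\beta_{w'}\in I\beta_{w'}\setminus I\beta_w$. So the expected number of such units $u$ is $o(N)$.

In every unit, the input obeys the register equalities of some clause. Summing over the finitely many pairs $(w,w')$, we find that the expected fraction of units satisfying no clause for the permutations $\beta_a$ is $o(1)$. By (6) and Lemma 1, this fraction is always at least $\lambda$. This is a contradiction once $k$ exceeds a computable threshold, which proves Proposition C.1 and Theorem II.2. ∎

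## Appendix D. Proof of Theorem IV.2

We give both receivers the output $Y$ of Appendix A, and let them differ in one bit of side information. The following lemma is a case of the density of ridge functions [17].

**Lemma 6.** *Let $\Phi:\Delta(\mathcal S)\to\mathbb R$ be computable and continuous, and let $\eta>0$ be rational. One can compute rational functions $\kappa^Y_l,\kappa^Z_l:\mathcal S\to[0,1]$, $1\le l\le l_0$, and a rational $C>0$, such that $|C\Psi-\Phi|<\eta$ on $\Delta(\mathcal S)$, where*

$$\Psi(\mu)=\frac1{l_0}\sum_{l=1}^{l_0}\Big[h_b(\mathbb E_\mu\kappa_l^Y)-h_b(\mathbb E_\mu\kappa_l^Z)\Big].$$

*Proof.* Consider the closed linear span of the functions $\mu\mapsto h_b(\mathbb E_\mu\kappa)$. Take $\kappa=x_0+x\,\xi$, with $x_0\in(0,1)$ and $\xi\in\mathbb R^{\mathcal S}$. Finite differences in $x$ show that the span contains $h_b^{(t)}(x_0)(\mathbb E_\mu\xi)^t$ for every $t$. Since $h_b$ is not a polynomial, $x_0$ can be chosen to make this derivative nonzero. Powers of linear forms span the polynomials, so the span contains every continuous function.

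Take an approximation with rational data. Clear denominators by repeating terms, and equalize the numbers of positive and negative terms by adding $\kappa=0$. The strict inequality can be certified on a grid, so enumeration finds such data. ∎

Apply the lemma with $\eta=\varepsilon/16$ to
$$\Phi(\mu)=\max\{0,\ \delta_2(\mu)-\delta_1(\mu)\},$$
where $\delta_1$ and $\delta_2$ are as in Remark III.2. This function vanishes at point masses. At each use, draw a uniform index $L_i$, and bits $B_i^Y$ and $B_i^Z$ with means $\kappa^Y_{L_i}(S_i)$ and $\kappa^Z_{L_i}(S_i)$. The receivers observe $\tilde Y=(Y,L,B^Y)$ and $\tilde Z=(Y,L,B^Z)$. Then

$$I(S;\tilde Y)-I(S;\tilde Z)=H(B^Y|Y,L)-H(B^Z|Y,L)-n\,\mathbb E\,\Psi(\mathbf 1_{S_1}),\tag{9}$$

where $\mathbf 1_s$ is the point mass at $s$.

We interpolate as in the area theorem [18]. At each use, independently select $B_i^Y$ with probability $\tau$ and $B_i^Z$ otherwise. Let $\mu_i^\tau$ be the posterior law of $S_i$ given $Y^n$ and the indices, selections and selected bits at all other uses. The entropy of the selected bits, given $Y$, $L$ and the selections, is a polynomial in $\tau$ with derivative $\sum_i\mathbb E\,\Psi(\mu_i^\tau)$. Hence (9) gives

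$$\left|\frac Cn\Big[I(S;\tilde Y)-I(S;\tilde Z)\Big]-\int_0^1\frac1n\sum_i\mathbb E\,\Phi(\mu_i^\tau)\,d\tau\right|\le\frac\varepsilon8.\tag{10}$$

**Achievability.** Suppose that the machine halts, and use the encoder of Appendix B. Outside the last block, $\delta_1(\mu_i^\tau)=0$. Consider a hidden half at use $i$ and the pad segment covering it. The observations that define $\mu^\tau_i$ depend on them only through their sum and through at most one further bit, namely the selected bit at the use from which the half was copied. One bit at most doubles a guessing probability, so $\mathbb E\,\delta_2(\mu_i^\tau)\ge1-2\varepsilon^2$. Since $2\varepsilon^2\le\varepsilon/8$, (10) gives

$$C\cdot C_{\mathsf{sc}}\ge1-\varepsilon/4.$$

**Converse.** Suppose that the machine does not halt, and that the integrand in (10) is at least $1-\varepsilon/2$ for some encoder and some $\tau$. We have $\Phi\le1-\delta_1$ and $\Phi\le\delta_2$. The averages of $\delta_1(\mu_i^\tau)$ and of $1-\delta_2(\mu_i^\tau)$ are therefore at most $\varepsilon/2$.

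Adding the selected bit at use $i$ cannot increase the first average, and at most doubles the second. So a decoder that sees $Y^n$ and all indices, selections and selected bits has $D_1\le\varepsilon/2$ and $D_2\ge1-\varepsilon$. This contradicts Proposition C.1. Hence (10) gives

$$C\cdot C_{\mathsf{nc}}\le1-3\varepsilon/8.$$

Finally, combine $\lceil8CG/\varepsilon\rceil$ independent copies of the channel into a single use. Both bounds are multiplied by the number of copies, so the gap is at least $G$. ∎
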